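\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}

\title[Nodal quintic fourfolds]{A short proof of the superrigidity of nodal quintic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a quintic fourfold with isolated
ordinary double points is birationally superrigid. The
computations take place on quintic and quartic surfaces lying on
the fourfold.
\end{abstract}

\maketitle

The ground field is $\mathbb{C}$, and $H$ always denotes the class
of a hyperplane section.

\section{Introduction.}
\label{section:introduction}

Iskovskikh and Manin \cite{IsMa71} showed that smooth quartic
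threefolds are birationally superrigid\footnote{A Fano variety $X$
of Picard rank $1$ with terminal $\mathbb{Q}$-factorial
singularities is birationally superrigid if every birational map
from $X$ to a Mori fibre space is an isomorphism. Thus $X$ is not
birational to another such Fano variety, its birational
automorphisms are biregular, and, by the relative minimal model
program \cite{BCHM}, it has no non-trivial rational fibration with
uniruled fibres.}, and Pukhlikov \cite{Pu87} did the same for
smooth quintic fourfolds. A $\mathbb{Q}$-factorial
nodal\footnote{Nodal means that all singular points, if there are
any, are isolated ordinary double points.} quartic threefold is in
general only birationally rigid (see \cite{Pu88} and \cite{Me04}).
In higher dimensions de Fernex \cite{dF21} obtained the next
theorem.

\begin{theorem}
\label{theorem:de-Fernex} Nodal hypersurfaces of degree $N$ in
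$\mathbb{P}^{N}$ are birationally superrigid for all $N\geqslant
6$.
\end{theorem}

Our subject is the case $N=5$.

\begin{theorem}
\label{theorem:main} Let $X\subset\mathbb{P}^{5}$ be a nodal
quintic hypersurface. Then $X$ is birationally superrigid.
\end{theorem}

This is the main theorem of Cheltsov's preprint \cite{Ch06a}. The
argument there treats smooth points by the $8n^{2}$-inequality,
whose proof follows \cite{Ch06b}. Pukhlikov \cite{Pu08} found a gap
in the proof in \cite{Ch06b} and established the inequality by
counting multiplicities along a tower of blow ups. In \cite{dF21}
the case $N=5$ is listed as open.

We use no statement from these papers, but we keep several ideas
of \cite{Ch06a}: the computation on a quintic surface through a
line, the line in the exceptional quadric over a node together
with the estimate in Lemma~\ref{lemma:cone}, and the quartic
surfaces residual to a plane. The proof becomes short for three
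reasons.
\begin{itemize}
\item At a smooth point, the $8n^{2}$-inequality is replaced by
the extension of one function from a surface to a threefold
(Lemma~\ref{lemma:tangent}). Planes in $X$ then need no separate
treatment.
\item At a node, we show that the log pair is not log canonical on
the residual quartic surface itself, which is impossible for
degree reasons. No $\mathbb{Q}$-factorialization is needed.
\item Lines through nodes are excluded in \cite{Ch06a} by means of
flops, an extremal extraction and its Mori cone. We show instead,
by two computations on surfaces, that the multiplicity along such
a center is both greater than $4/3$ and at most $4/3$.
\end{itemize}

\section{Log pairs.}
\label{section:log-pairs}

A \emph{boundary} $\Delta$ is a formal rational combination of
linear systems, where a single effective divisor counts as a
linear system. It is \emph{effective} if its coefficients are
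non-negative, and $\Bs(\Delta)$ is the union of the base loci. A
\emph{mobile boundary} is a positive multiple
$D=\lambda\mathcal{M}$ of a linear system without fixed
components. Discrepancies, multiplicities and intersection numbers
are computed with general members, so that
$D^{2}=\lambda^{2}M_{1}\cdot M_{2}$ for general
$M_{1},M_{2}\in\mathcal{M}$. Results on $\mathbb{Q}$-divisors apply
to boundaries, since each linear system can be replaced by the
average of many general members.

A \emph{non-canonical center} of a log pair $(W,\Delta)$ is the
image of an exceptional divisor over $W$ with negative
discrepancy. We write lc for log canonical. Recall that if
$\Delta$ is effective and $\mult_{P}(\Delta)\leqslant 1$ at a
smooth point $P$, then the pair is canonical and lc near $P$.

\begin{remark}
\label{remark:Bertini} Let $T$ be a general member of a base point
free linear system on $W$. A log resolution of $(W,\Delta)$
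restricts to one of $(T,\Delta\vert_{T})$, with the same
discrepancies. So the non-lc locus of $(T,\Delta\vert_{T})$ is the
intersection of $T$ with that of $(W,\Delta)$. Likewise, if $Z$ is
a non-canonical center of $(W,\Delta)$, then each component of
$Z\cap T$ is a non-canonical center of $(T,\Delta\vert_{T})$.
\end{remark}

We use the connectedness principle of Shokurov and Koll\'ar and
inversion of adjunction in the following form, obtained by
applying \cite[Theorems~7.4 and 7.5]{Ko97} to
$(1-\varepsilon)\Delta$.

\begin{theorem}
\label{theorem:adjunction} Let $\Delta$ be an effective boundary on
a normal nodal variety $W$.
\begin{enumerate}
\item If $\pi:V\to W$ is a resolution and
$K_{V}+\Delta_{V}=\pi^{*}(K_{W}+\Delta)$, then the non-lc locus of
$(V,\Delta_{V})$ meets each fibre of $\pi$ in a connected or empty
set.
\item Let $T\not\subset\Bs(\Delta)$ be a normal nodal prime Cartier
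divisor. If $(W,T+\Delta)$ is not lc at a point $P\in T$, then
$(T,\Delta\vert_{T})$ is not lc at $P$.
\end{enumerate}
\end{theorem}

The hypothesis of (2) holds if the point $P$ is a non-canonical
center of $(W,\Delta)$, and also if $(W,\Delta)$ is not lc at $P$.
In the latter case, when $W$ is smooth at $P$, repeated use of (2)
gives the same conclusion for any subvariety
$T\not\subset\Bs(\Delta)$ of positive dimension that is smooth at
$P$.

The next inequality is due to Corti \cite[Theorem~3.1]{Co00}. We
include a proof, because we need it with negative coefficients.

\begin{lemma}
\label{lemma:Corti} Let $C_{1}$ and $C_{2}$ be smooth curves
meeting transversally at a smooth point $P$ of a surface $S$, and
let $R$ be a mobile boundary. Let $a_{1},a_{2}\geqslant 0$ be
rational numbers with $\min(a_{1},a_{2})\leqslant 1$. If
$(S,R+(1-a_{1})C_{1}+(1-a_{2})C_{2})$ is not lc at $P$, then the
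local intersection number satisfies $(R^{2})_{P}>4a_{1}a_{2}$.
\end{lemma}

\begin{proof}
We may assume that $a_{1}\leqslant a_{2}$. Some divisor $F$ over
$P$ has discrepancy less than $-1$, and we use induction on the
number of blow ups needed to extract it. Put $m=\mult_{P}(R)$ and
$a=a_{1}+a_{2}-m$. If $a<0$, then
$(R^{2})_{P}\geqslant m^{2}>(a_{1}+a_{2})^{2}\geqslant
4a_{1}a_{2}$.

If $a\geqslant 0$, blow up $P$. The exceptional curve $E$ has
coefficient $1-a$ in the log pull back, so the center of $F$ is a
point $P'\in E$. At most one of the proper transforms of $C_{1}$
and $C_{2}$ contains $P'$, and its coefficient is at most
$1-a_{1}$. Call it $C'$; if there is none, let $C'$ be any smooth
curve transversal to $E$ at $P'$. As $1-a_{1}\geqslant 0$, the
discrepancy of $F$ with respect to $R'+(1-a_{1})C'+(1-a)E$ is less
than $-1$, where $R'$ is the proper transform of $R$. By induction
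$$
(R^{2})_{P}\geqslant m^{2}+(R'^{2})_{P'}>m^{2}+4a_{1}a
=(m-2a_{1})^{2}+4a_{1}a_{2},
$$
as required.
\end{proof}

When $a_{i}=1$, the curve $C_{i}$ plays no role and we do not
specify it.

\section{Smooth points.}
\label{section:smooth-points}

Let $Y\subset\mathbb{P}^{4}$ be a smooth quintic threefold, and let
$D\sim_{\mathbb{Q}}H$ be a mobile boundary on $Y$. This section is
devoted to the next statement.

\begin{theorem}
\label{theorem:smooth} The pair $(Y,D)$ is lc. It has at most one
non-canonical center, and such a center is a point $P$ with
$\mult_{P}(D)>4/3$.
\end{theorem}

We need one global and one local lemma.

\begin{lemma}
\label{lemma:surface} Let $L\subset\mathbb{P}^{4}$ be a line, and
let $S$ be the section of $Y$ by a general hyperplane containing
$L$. Then $S$ is smooth and $D\vert_{S}=\alpha L+R$, where $R$ is
mobile, $0\leqslant\alpha\leqslant 1$, and
$$
R^{2}\leqslant 8(1-\alpha).
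$$
Here $\alpha=0$ if $L\not\subset Y$.
\end{lemma}

\begin{proof}
The hyperplanes containing $L$ form a two-dimensional family, and
those tangent to $Y$ at a point of $L$ form a family of dimension
at most one. Together with Bertini's theorem, this shows that $S$
is smooth. No curve of $\Bs(D)$ other than $L$ lies on $S$. If
$L\subset S$, then $L^{2}=-3$ because $K_{S}\sim H$. So in all
cases
$$
0\leqslant R^{2}=5-2\alpha-3\alpha^{2}=(1-\alpha)(5+3\alpha),
$$
which gives $\alpha\leqslant 1$ and then the required bound.
\end{proof}

The idea that a pair gets worse on a hypersurface containing the
tangent direction of a valuation appears in \cite{dF13}. The proof
below adapts the usual proof of the restriction theorem for
multiplier ideals \cite[Theorem~9.5.1]{La04}.

\begin{lemma}
\label{lemma:tangent} Let $F$ be a divisor over a point $P\in Y$
whose discrepancy with respect to $(Y,D)$ is less than $-1$. Let
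$\xi$ be a point of the center of $F$ on the blow up of $P$,
regarded as a tangent direction at $P$. Let $S\subset Y$ be a
smooth surface through $P$ tangent to $\xi$, and let $C\subset S$
be a smooth curve through $P$ not tangent to $\xi$. Then
$(S,D\vert_{S}-C)$ is not lc at $P$.
\end{lemma}

\begin{proof}
Suppose that it is lc at $P$. Replace $Y$ by a small affine
neighborhood of $P$, the linear system by the average of many
general members, and $D$ by $(1-\varepsilon)D$. Then $D$ is an
effective $\mathbb{Q}$-divisor not containing $S$, the discrepancy
of $F$ is still less than $-1$, the pair $(S,D\vert_{S}-C)$ is
Kawamata log terminal, and $C$ is the divisor of a function $x$ on
$S$.

Let $g:U\to Y$ be a log resolution of $(Y,D+S)$ on which $F$ is a
divisor, let $S'$ be the proper transform of $S$, and put
$$
N=K_{U/Y}-\lfloor g^{*}D\rfloor-g^{*}S+S'.
$$
By adjunction, $N\vert_{S'}=K_{S'/S}-\lfloor
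g^{*}D\vert_{S'}\rfloor$. Since $(S,D\vert_{S}-C)$ is Kawamata log
terminal, $x$ is a section of $\mathcal{O}_{S'}(N)$. The local
vanishing theorem \cite[Theorem~9.4.1]{La04} says that
$R^{1}g_{*}\mathcal{O}_{U}(K_{U/Y}-\lfloor g^{*}D\rfloor)=0$. Hence
$H^{1}(U,\mathcal{O}_{U}(N-S'))=0$, and $x$ extends to a section
$f$ of $\mathcal{O}_{U}(N)$. As $g_{*}N\leqslant 0$, this section
is a regular function on $Y$. The coefficient of $F$ in
$K_{U/Y}-\lfloor g^{*}D\rfloor$ is negative, so
$$
\ord_{F}(f)>\ord_{F}(S)\geqslant\ord_{F}(\mathfrak{m}_{P}).
$$

On the other hand, $f(P)=0$ and $df(\xi)=dx(\xi)\neq 0$. Thus $f$
generates the pull back of $\mathfrak{m}_{P}$ near the point $\xi$
of the blow up of $P$. Since $\xi$ lies in the center of $F$, we
get $\ord_{F}(f)=\ord_{F}(\mathfrak{m}_{P})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:smooth}]
By \cite[Proposition~5]{Pu02}, a divisor in $|nH|$ on a smooth
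hypersurface in $\mathbb{P}^{4}$ has multiplicity at most $n$ along
every curve. So all non-canonical centers of $(Y,D)$ are points.

Suppose that $(Y,D)$ is not lc. Take $P$ and $\xi$ as in
Lemma~\ref{lemma:tangent}, let $L$ be the line through $P$ in the
direction $\xi$, and take $S$ as in Lemma~\ref{lemma:surface}. Then
$(S,R+\alpha L-C)$ is not lc at $P$ for a general smooth curve
$C\subset S$ through $P$. Lemma~\ref{lemma:Corti} with
$(a_{1},a_{2})=(1-\alpha,2)$ gives $R^{2}>8(1-\alpha)$, contrary to
Lemma~\ref{lemma:surface}.

Suppose that $P_{1}\neq P_{2}$ are non-canonical centers. Apply
Lemma~\ref{lemma:surface} to the line $L$ joining them. By
Theorem~\ref{theorem:adjunction}(2), the pair $(S,R+\alpha L)$ is
lc at neither point. Lemma~\ref{lemma:Corti} gives
$(R^{2})_{P_{i}}>4(1-\alpha)$ for $i=1,2$, and we reach the same
contradiction.

Finally, suppose that $P$ is a non-canonical center with
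$\mult_{P}(D)\leqslant 4/3$. Now let $S$ be a general hyperplane
section through $P$. Then $R=D\vert_{S}$ is mobile, $R^{2}=5$, and
$(S,R)$ is not lc at $P$. A general smooth curve $C\subset S$
through $P$ satisfies $(R\cdot C)_{P}\leqslant 4/3$, so
$(S,\frac{3}{4}R+C)$ is lc at $P$ by
Theorem~\ref{theorem:adjunction}(2). A convex combination of lc
boundaries is lc, and
$$
R=\frac{2}{3}\Big(\frac{3}{4}R+C\Big)+\frac{1}{3}\Big(\frac{3}{2}R-2C\Big).
$$
Hence $(S,\frac{3}{2}R-2C)$ is not lc at $P$.
Lemma~\ref{lemma:Corti} with $(a_{1},a_{2})=(1,3)$ gives
$\frac{45}{4}=(\frac{3}{2}R)^{2}>12$, which is false.
\end{proof}

The last step is a special case of the refined $4n^{2}$-inequality
of Evans and Pukhlikov \cite[Theorem~1.1]{EvPu16}, who prove it by
counting multiplicities.

\section{Singular points.}
\label{section:singular-points}

Let $X\subset\mathbb{P}^{5}$ be a nodal quintic, let
$D\sim_{\mathbb{Q}}H$ be a mobile boundary on $X$, and let $O$ be a
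node of $X$. Our aim here is to exclude $O$.

\begin{theorem}
\label{theorem:node} The point $O$ is not a non-canonical center of
$(X,D)$.
\end{theorem}

Suppose that it is. Let $\pi:V\to X$ be the blow up of $O$, with
exceptional divisor $E$. The linear system $|\pi^{*}H-E|$ is base
point free and embeds $E$ in $\mathbb{P}^{4}$ as a smooth quadric,
and $V$ is smooth along $E$. Write the proper transform of $D$ as
$B=\pi^{*}D-mE$, and put
$$
\Delta=\pi^{*}D-E=B+(m-1)E.
$$
Let $\Gamma$ be the closed set of points of $E$ at which
$(V,\Delta)$ is not lc.

\begin{lemma}
\label{lemma:connected} A general hyperplane in $\mathbb{P}^{4}$
meets $\Gamma$ in a non-empty connected set. In particular,
$\dim(\Gamma)\geqslant 1$.
\end{lemma}

\begin{proof}
Let $Y$ be a general hyperplane section of $X$ through $O$. Its
only singularity is a node at $O$. Its proper transform $Y'$ is a
general member of $|\pi^{*}H-E|$, and
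$$
K_{Y'}+\Delta\vert_{Y'}=\pi^{*}\big(K_{Y}+D\vert_{Y}\big).
$$
By Theorem~\ref{theorem:adjunction}(2), the pair $(Y,D\vert_{Y})$
is not lc at $O$. So the non-lc locus of $(Y',\Delta\vert_{Y'})$
meets $E$. The intersection is connected by
Theorem~\ref{theorem:adjunction}(1), and it equals $\Gamma\cap Y'$
by Remark~\ref{remark:Bertini}.
\end{proof}

\begin{lemma}
\label{lemma:m} We have $1<m<2$.
\end{lemma}

\begin{proof}
The upper bound follows from $0\leqslant
B^{2}\cdot(\pi^{*}H-E)^{2}=5-2m^{2}$. Suppose that $m\leqslant 1$.
Then $(V,B)$ is not lc at any point $P\in\Gamma$, so
$\mult_{P}(B)>1$ for all such $P$. Take a point $P'\in
E\setminus\Bs(B)$. The tangent hyperplane to $E$ at $P'$ contains a
point $P\in\Gamma$, since $\dim(\Gamma)\geqslant 1$. The line
$\ell$ through $P$ and $P'$ lies on the quadric $E$ but not in
$\Bs(B)$. Thus $m=B\cdot\ell\geqslant\mult_{P}(B)>1$, a
contradiction.
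\end{proof}

In particular, $\Delta$ is effective, so inversion of adjunction
applies to it.

\begin{lemma}
\label{lemma:cone} For every $P\in\Gamma$, the line
$L\subset\mathbb{P}^{5}$ through $O$ in the direction $P$ lies in
$\Bs(D)$.
\end{lemma}

\begin{proof}
Suppose not. The members of $|\pi^{*}H-E|$ through $P$ have base
locus $\{P\}\cup\pi^{-1}(L\cap X\setminus\{O\})$, which then meets
$\Bs(B)$ in a finite set. Let $S$ be the intersection of two
general such members. Since $\dim\Bs(B)\leqslant 2$, the set
$S\cap\Bs(B)$ is finite. At $P$ the surface $S$ is smooth and
transversal to $E$, and the pair
$(S,B\vert_{S}+(m-1)E\vert_{S})$ is not lc by
Theorem~\ref{theorem:adjunction}(2). Lemma~\ref{lemma:Corti} with
$(a_{1},a_{2})=(2-m,1)$ gives
$$
5-2m^{2}=B^{2}\cdot S>4(2-m).
$$
This says that $2(m-1)^{2}+1<0$, which is absurd.
\end{proof}

As $\dim\Bs(D)\leqslant 2$, Lemma~\ref{lemma:cone} shows that
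$\dim(\Gamma)=1$. By Lemma~\ref{lemma:connected}, a general
hyperplane meets $\Gamma$ in exactly one point, so $\Gamma$
contains a line. The cone over this line with vertex $O$ is a plane
$\Pi$, and $\Pi\subset X$ by Lemma~\ref{lemma:cone}. A general
three-dimensional linear space containing $\Pi$ cuts out on $X$ the
plane $\Pi$ and a quartic surface $Q$.

\begin{lemma}
\label{lemma:quartic} The surface $Q$ is smooth, and $G=Q\cap\Pi$
is a smooth plane quartic curve passing through $O$. The set
$(Q\setminus G)\cap\Bs(D)$ is finite.
\end{lemma}

\begin{proof}
Let $\Pi$ be given by $x_{1}=x_{2}=x_{3}=0$, and $X$ by
$x_{1}g_{1}+x_{2}g_{2}+x_{3}g_{3}=0$. Then $G$ is a general member
of the linear system on $\Pi$ spanned by the quartic forms
$g_{i}\vert_{\Pi}$. Its base points are the nodes of $X$ on $\Pi$,
so $O\in G$. At a base point, some $g_{i}\vert_{\Pi}$ has non-zero
differential, for otherwise the tangent cone of $X$ there would
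have rank at most $3$. By Bertini's theorem $G$ is smooth, and
therefore $Q$ is smooth along its plane section $G$. The complement
$Q\setminus G$ is a general fibre of the projection
$X\setminus\Pi\to\mathbb{P}^{2}$. So it is smooth, and it meets
$\Bs(D)$ in a finite set because $\dim\Bs(D)\leqslant 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:node}]
The proper transform $Q'\subset V$ of $Q$ is the blow up of the
smooth point $O\in Q$, with exceptional curve $E\vert_{Q'}$. Hence
$$
K_{Q'}+\Delta\vert_{Q'}=\pi^{*}\big(K_{Q}+D\vert_{Q}\big).
$$
The tangent direction of $G$ at $O$ is a point of $Q'\cap\Gamma$,
and $(Q',\Delta\vert_{Q'})$ is not lc at this point by
Theorem~\ref{theorem:adjunction}(2). So $(Q,D\vert_{Q})$ is not lc
at $O$.

By Lemma~\ref{lemma:quartic}, we have $D\vert_{Q}=\alpha G+R$ with
$R$ mobile. Since $G\sim H$ on $Q$, we have
$R\sim_{\mathbb{Q}}(1-\alpha)H$ and $0\leqslant\alpha\leqslant 1$.
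Now Lemma~\ref{lemma:Corti} gives
$$
4(1-\alpha)^{2}=R^{2}>4(1-\alpha),
$$
which is impossible.
\end{proof}

\section{Birational rigidity.}
\label{section:birational-rigidity}

We keep the notation $X$ and $D$ of
Section~\ref{section:singular-points}. One more estimate is needed.

\begin{lemma}
\label{lemma:line} Every line $L\subset X$ satisfies
$\mult_{L}(D)\leqslant 4/3$.
\end{lemma}

\begin{proof}
Let $k$ be the number of nodes of $X$ on $L$, and let $S$ be the
section of $X$ by a general three-dimensional linear space
containing $L$. For this space, lying in the tangent hyperplane at
a given smooth point of $X$ on $L$ is a condition of codimension
two. Together with Bertini's theorem, this shows that $S$ is smooth
outside the $k$ nodes. These points are ordinary double points of
$S$, because a general plane through a point of a smooth quadric
threefold cuts out a smooth conic. On the minimal resolution of
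$S$, the proper transform of $L$ has self-intersection $-3$ and
meets each of the $k$ exceptional $(-2)$-curves transversally at
one point. Thus on $S$ we have
$$
H^{2}=5,\qquad H\cdot L=1,\qquad L^{2}=-3+\frac{k}{2}.
$$
The set $(S\setminus L)\cap\Bs(D)$ is finite. So $D\vert_{S}=\alpha
L+R$, where $\alpha\geqslant\mult_{L}(D)$ and $R$ is mobile, hence
nef.

If $k\leqslant 3$, then $0\leqslant R^{2}\leqslant
5-2\alpha-\frac{3}{2}\alpha^{2}$, and so $\alpha<4/3$.

Suppose that $k\geqslant 4$. Let $L$ be given by $x=y=0$ in
$\mathbb{P}^{3}$. Modulo $(x,y)^{2}$, the equation of $S$ is
$xg_{1}+yg_{2}$, where $g_{1}$ and $g_{2}$ are quartic forms on $L$
whose common zeros are the $k$ nodes. Hence $k=4$ and the two forms
are linearly dependent. After a linear change of $x$ and $y$ we
have $g_{2}=0$, and then the plane section $x=0$ of $S$ contains
$2L$. Therefore
$$
0\leqslant R\cdot(H-2L)=(H-\alpha L)\cdot(H-2L)=3-3\alpha,
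$$
and so $\alpha\leqslant 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The fourfold $X$ has terminal singularities. Being a hypersurface
of dimension $4$ with isolated singularities, it is locally
factorial by Grothendieck's theorem (see \cite{CaLy94}). Its Picard
group is generated by $H\sim-K_{X}$ by the Lefschetz theorem. By
the Noether--Fano inequality (see \cite{Co95} and \cite{Co00}),
such a variety is birationally superrigid provided that $(X,D)$ is
canonical for every mobile boundary $D\sim_{\mathbb{Q}}-K_{X}$.
Suppose that some such pair has a non-canonical center $Z$.

By Theorem~\ref{theorem:node}, the center $Z$ is not a node. If $Z$
is a smooth point, let $Y$ be a general hyperplane section through
$Z$. Then $Y$ is smooth, $D\vert_{Y}$ is mobile, and
$(Y,D\vert_{Y})$ is not lc by Theorem~\ref{theorem:adjunction}(2).
This contradicts Theorem~\ref{theorem:smooth}.

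Hence $\dim(Z)\geqslant 1$. Let $Y$ be a general hyperplane section
of $X$. Again $Y$ is smooth and $D\vert_{Y}$ is mobile. By
Remark~\ref{remark:Bertini}, every component of $Z\cap Y$ is a
non-canonical center of $(Y,D\vert_{Y})$.
Theorem~\ref{theorem:smooth} shows that $Z\cap Y$ is a single point
$P$, so that $Z$ is a line, and that
$$
\mult_{Z}(D)=\mult_{P}\big(D\vert_{Y}\big)>\frac{4}{3}.
$$
This contradicts Lemma~\ref{lemma:line}.
\end{proof}

\end{document}
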